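\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\z}{{\mathfrak z}}
\newcommand{\uu}{{\mathfrak u}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\sll}{{\mathfrak{sl}}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\Ocal}{{\mathcal O}}
\newcommand{\Zcal}{{\mathcal Z}}
\newcommand{\Qcal}{{\mathcal Q}}
\newcommand{\Tcal}{{\mathcal T}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ds}{{/\hspace{-.5ex}/}}
\newcommand{\ep}{\varepsilon}

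\title{INVARIANT HILBERT SCHEMES OF ORBIT CLOSURES\\ IN SEMISIMPLE LIE ALGEBRAS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the invariant Hilbert scheme defined by the Hilbert function of an adjoint orbit closure in a semisimple Lie algebra $\g$. For a nilpotent orbit, this scheme is always connected and affine. It is an affine space if the closure is normal, and for every nilpotent orbit, with normal closure or not, if $\g$ is classical. In particular, the connected components found by Jansou and Ressayre in $\sll(n)$ are the whole schemes.

The conclusion does not extend to all orbits. For the nilpotent orbit $A_2+A_1$ of $E_6$ the scheme is a double point, and for some semisimple orbits in types $D$, $E$ and $F$ it contains a projective curve.
\end{abstract}

\section*{Introduction}

Let $G$ be a connected complex semisimple group with Lie algebra $\g$. For $x\in\g$, let $h_x$ be the function giving the multiplicities of the simple $G$-modules in $\C[\overline{G\cdot x}]$. The invariant Hilbert scheme
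$$\HH_x:=\Hilb^G_{h_x}(\g)$$
of Alexeev and Brion \cite{AB} parametrizes all the $G$-stable closed subschemes of $\g$, reduced or not, with these multiplicities.

Jansou and Ressayre \cite{JR} showed that $\HH_x=\g\ds G$ when $x$ is regular. Their main theorem concerns $G=\operatorname{SL}(n)$ and any $x$: the connected component of $\HH_x$ containing $\overline{G\cdot x}$ is an affine space, namely Katsylo's quotient \cite{Ka} of the sheet of $x$. In that case $h_x=h_e$ for a nilpotent element $e$, and all orbit closures are normal. It is natural to ask whether the whole scheme $\HH_x$ is an affine space, for every $\g$ and every $x$. We prove this for a large class of elements, and we show that it is false in general.

In Section~\ref{sec:nilp}, $e$ is any nilpotent element of any $\g$. We show that $\HH_e$ is connected, that it embeds in the Slodowy slice, and that all its points are reduced orbit closures (Theorem~\ref{teo:conn}). In Section~\ref{sec:normal} we deduce that $\HH_e$ is an affine space when $\overline{G\cdot e}$ is normal. This removes the restriction to a component from the theorem of \cite{JR}. (The survey \cite{Br} quotes that theorem for the whole scheme, but its statement in \cite{JR} is about a component.)

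In Section~\ref{sec:class} we drop normality. We prove that \emph{$\HH_e$ is an affine space for every nilpotent element of a classical Lie algebra} (Theorem~\ref{teo:class}). If $e$ has Jordan type $\lambda$ and $\overline{G\cdot e}$ is not normal, then
$$\dim\HH_e=\sum_i\Big\lfloor\frac{\lambda_i-\lambda_{i+1}}2\Big\rfloor-c,$$
where $c$ is the number of orbits of codimension two along which $\overline{G\cdot e}$ is branched.

The last two sections show that the hypotheses cannot be omitted. In Section~\ref{sec:E6} we prove that
$$\HH_e\simeq\Spec\C[t]/(t^2)$$
for $e$ of type $A_2+A_1$ in $E_6$ (Theorem~\ref{teo:E6}). In Section~\ref{sec:gen} we let $x$ be arbitrary. For classical $\g$, the scheme $\HH_x$ is smooth at $\overline{G\cdot x}$. But in each of the types $D_n$ ($n\ge4$), $E_6$, $E_7$, $E_8$, $F_4$, there is a semisimple $x$ for which $\HH_x$ is not affine (Theorem~\ref{teo:curve}). We do not compute $\HH_e$ for the other non-normal nilpotent orbit closures of exceptional type. Nor do we decide whether every $\HH_x$ is an affine space in types $B$, $C$ and $G_2$.

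Several ideas come from earlier work. Comparing multiplicities along a sheet goes back to Borho and Kraft \cite{BK}, and cutting with a Slodowy slice to Katsylo. Recovering the support of a module from its multiplicities goes back to Vogan \cite{Vo}. Smoothness in the normal case is a short consequence of a theorem of Namikawa \cite{Na}, by lifting moment maps as in Losev's work \cite{Lo}. In the non-normal case we rely on Kraft and Procesi \cite{KP2} and on Sommers \cite{S1,S2}. The functions $h_e$ of classical type were computed by Barbasch and Wong \cite{BW}; we do not use their formulas.

\section{Hilbert's sheets of nilpotent elements}\label{sec:nilp}

All schemes are over $\C$. Let $\pi:\g\to\g\ds G$ be the quotient map and $\N=\pi^{-1}(0)$ the nilpotent cone. We write $h_Y$ for the Hilbert function of a $G$-stable closed subscheme $Y$ with finite multiplicities. If $Y\subseteq Y'$ then $h_Y\le h_{Y'}$, with equality only if $Y=Y'$.

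We use the following facts from \cite[\S1]{AB} and \cite[\S3]{Br}. The tangent space to $\HH_x$ at a subscheme $Y$ with ideal $I_Y$ is $\operatorname{Hom}^G_{\C[\g]}(I_Y,\C[Y])$. Since $h_x(0)=1$, there is a morphism
$$\gamma:\HH_x\longrightarrow\g\ds G,\qquad Y\longmapsto Y\ds G,$$
and it is projective. It is equivariant for the homotheties of $\g$. Hence $\lim_{t\to0}tY$ exists in $\HH_x$ for every $Y$, and lies in $\gamma^{-1}(0)$.

Fix a nilpotent element $e$ and put
$$O=G\cdot e,\qquad Z=\overline O,\qquad A=\C[Z]=\C[\g]/I,\qquad \tilde A=\C[O].$$
The ring $\tilde A$ is the normalization of $A$. Choose an $\sll(2)$-triple $(e,\mathsf h,f)$, and let $S=e+\g_f$ be the Slodowy slice. The action $\rho(t)=t^2\operatorname{Ad}(t^{-\mathsf h})$ of $\mathbb G_m$ contracts $S$ to $e$ with positive weights. The map $G\times S\to\g$ is smooth, and $Z\cap S$ is the reduced point $e$.

\subsection{The fiber over the origin}

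For a closed $G$-stable subset $W$ of $\N$, let $K^G(W)$ be the Grothendieck group of equivariant coherent sheaves on $W$. Two facts are known.
\begin{itemize}
\item[(K1)] The map $K^G(W)\to K^G(\N)$ is injective \cite[Theorem 4.5]{AV}.
\item[(K2)] A class in $K^G(\N)$ is determined by the multiplicities of the simple $G$-modules in its global sections.
\end{itemize}
Indeed, by a lemma of Bezrukavnikov (\cite[\S2.2]{Os}, see also \cite{AV}), $K^G(\N)$ is spanned by sheaves whose sections are the modules induced from the dominant characters of a maximal torus. The multiplicity functions of these modules are linearly independent, which gives (K2).

\begin{prop}\label{prop:fiber}
The only closed point of $\HH_e$ over $0\in\g\ds G$ is $Z$.
\end{prop}

\begin{proof}
Let $Y$ be such a point. It is supported in $\N$. By (K2) and (K1), we have $[\Ocal_Y]=[\Ocal_Z]$ in $K^G(W)$, where $W$ is the union of $Z$ and the support of $Y$. Suppose that $Y$ does not meet $O$. Then $O$ is open in $W$, and restriction to $O$ gives $0=[\Ocal_O]$, which is absurd. So $Y$ contains the reduced scheme $Z$, and $h_Y=h_Z$ forces $Y=Z$.
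\end{proof}

\subsection{Tangent space}

Let $T_e$ be the tangent space to $\HH_e$ at $Z$. A vector $\delta\in(\g/[\g,e])^{G_e}$ defines an equivariant $\C[\g]$-linear map
$$\varphi_\delta:I\longrightarrow\tilde A,\qquad \varphi_\delta(F)(g\cdot e)=dF_{g\cdot e}(g\cdot\delta).$$
Every such map arises from a unique $\delta$, because it is an invariant section of the normal bundle of $O$. Therefore
\begin{equation}\label{eq:T}
T_e=\{\delta\in(\g/[\g,e])^{G_e}\ :\ \varphi_\delta(I)\subseteq A\}.
\end{equation}
We identify $\g/[\g,e]$ with $\g_f$. The action $\rho$ induces on $\HH_e$ the homothety of ratio $t^2$, and \eqref{eq:T} shows that its weights on $T_e$ are positive.

\subsection{Conclusion}

\begin{teo}\label{teo:conn}
Let $e$ be a nilpotent element of a semisimple Lie algebra.
\begin{itemize}
\item[(i)] The scheme $\HH_e$ is connected and finite over $\g\ds G$. It is the spectrum of a positively graded algebra $B$ with $B_0=\C$.
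\item[(ii)] The intersection of the universal family with $\HH_e\times S$ is the graph of a closed immersion $\sigma:\HH_e\to S$.
\item[(iii)] The closed points of $\HH_e$ are the reduced orbit closures $\overline{G\cdot x}$ such that $h_x=h_e$.
\end{itemize}
\end{teo}

\begin{proof}
(i) By Proposition~\ref{prop:fiber}, every point degenerates to $Z$ under homotheties, so $\HH_e$ is connected. The locus over which $\gamma$ has infinite fibers is closed, is stable under homotheties and misses $0$. It is thus empty, and $\gamma$ is finite. Write $\HH_e=\Spec B$, graded by $\rho$, and let $\m_Z$ be the ideal of the point $Z$. Each associated subvariety of $\HH_e$ is $\mathbb G_m$-stable, so it contains $Z$. Hence $B$ embeds in its localization and in its completion at $\m_Z$. As $\m_Z/\m_Z^2$ has positive degrees, so has $\m_Z$.

(ii) Let $\Zcal$ be the universal family and $\Sigma=\Zcal\cap(\HH_e\times S)$. The inverse image of $\Zcal$ under the smooth map $G\times\HH_e\times S\to\HH_e\times\g$ is $G\times\Sigma$. So $\Sigma$ is flat over $\HH_e$. The algebra $\C[\Sigma]$ is positively graded, and $\C[\Sigma]/\m_Z\C[\Sigma]=\C[Z\cap S]=\C$. By the graded Nakayama lemma, $B\to\C[\Sigma]$ is onto, and by flatness it is bijective. Thus $\Sigma$ is the graph of a $\rho$-equivariant morphism $\sigma$. Its differential at $Z$ is the inclusion of $T_e$ in $\g_f$. By Nakayama's lemma again, $\sigma$ is a closed immersion.

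(iii) Let $Y$ be a closed point and $x=\sigma(Y)$. Then $\overline{G\cdot x}\subseteq Y$, so $h_x\le h_e$. The limit of $t\,\overline{G\cdot x}$ in $\HH_x$ contains $\lim\rho(t)x=e$, so $h_x\ge h_e$. Hence $Y=\overline{G\cdot x}$.
\end{proof}

Thus $\HH_e$ parametrizes exactly the orbits with Hilbert function $h_e$. Conversely, if all closed points of some $\HH_x$ are orbit closures, then a point of $\gamma^{-1}(0)$ provides a nilpotent $e$ with $h_x=h_e$.

\begin{cor}\label{cor:crit}
If $\dim\HH_e\ge\dim T_e$, then $\HH_e$ is an affine space. This holds in particular if $\g=\g_1\oplus\g_2$, $e=e_1+e_2$, and $\HH_{e_1}$, $\HH_{e_2}$ are affine spaces.
\end{cor}

\begin{proof}
By (i), $\HH_e$ is isomorphic to a closed subscheme of $T_e$, which gives the first assertion. The product of subschemes defines a morphism $\HH_{e_1}\times\HH_{e_2}\to\HH_e$, and it is a closed immersion by (ii). Applying \eqref{eq:T} to the functions of $I$ that depend on one factor only, we get $T_e\subseteq T_{e_1}\oplus T_{e_2}$.
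\end{proof}

\section{Normal case}\label{sec:normal}

\begin{teo}\label{teo:normal}
If $Z$ is normal, then $\HH_e$ is an affine space of dimension $\dim(\g_e^*)^{G_e}$.
\end{teo}

\begin{proof}
Here $A=\tilde A$, so the Killing form identifies $T_e$ with $(\g_e^*)^{G_e}$. By Corollary~\ref{cor:crit}, it suffices to show that $\HH_e$ is smooth at $Z$.

The variety $Z$ is an affine symplectic variety \cite{Pa}. By \cite[Theorem 5.1]{Na}, its Poisson deformations are unobstructed. Let $R'\to R$ be a surjection of local Artin algebras with kernel of dimension one. Let $A_R$ be the flat quotient of $R\otimes\C[\g]$ given by an $R$-point of $\HH_e$ centered at $Z$. Its ideal is $G$-stable, hence Poisson. So $A_R$ lifts to a flat Poisson $R'$-algebra $A_{R'}$.

The kernel of $A_{R'}\to A_R$ is an abelian Lie ideal, isomorphic to $A$ as a $\g$-module. Since $H^2(\g,A)=0$ by Whitehead's lemma, the Lie homomorphism $\g\simeq\g^*\to A_R$ lifts to $A_{R'}$. The resulting Poisson homomorphism $R'\otimes\C[\g]\to A_{R'}$ is onto modulo a nilpotent ideal, hence onto. Its kernel is Poisson, hence $G$-stable. This lifts the given point to $R'$.
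\end{proof}

\begin{cor}
For every $x\in\sll(n)$, the whole scheme $\HH_x$ is an affine space, isomorphic to the geometric quotient of the sheet of $x$.
\end{cor}

\begin{proof}
Orbit closures in $\sll(n)$ are normal \cite{KP1}, and $h_x=h_e$ for a nilpotent element $e$ of the sheet of $x$ \cite{BK}. So $\HH_x=\HH_e$ is an affine space, and it equals the component described in \cite{JR}.
\end{proof}

\section{Case of $\mathfrak{so}(n)$ and $\mathfrak{sp}(n)$}\label{sec:class}

Let $V$ carry a nondegenerate symmetric or alternating form $\langle\,,\rangle$. Let $\hat G$ be its isometry group, and $G$ the identity component. Let $\lambda=(\lambda_1\ge\lambda_2\ge\dots)$ be the Jordan type of $e$, completed by zeros.

Call an integer \emph{paired} if it is even in the symmetric case, and odd in the alternating case. Positive paired parts of $\lambda$ have even multiplicity. Call an index $i$ \emph{critical} if $\lambda_i>\lambda_{i+1}$ and both are paired. The parts of indices $i-1,\dots,i+2$ are then
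$$(m+2k,\ m+2k,\ m,\ m),\qquad k\ge1.$$
Replacing them by $(m+2k-1,m+2k-1,m+1,m+1)$ gives a partition $\lambda^{(i)}$, and an orbit $O_i$ of codimension two in $Z$.

If the form is symmetric and all parts are even, then $Z$ is normal \cite{S2}. We exclude this case, so that $O$ is a $\hat G$-orbit. Kraft and Procesi \cite[Table I and \S9.2]{KP2} proved the following.
\begin{itemize}
\item[(KP1)] The variety $Z$ is normal along its orbits of codimension two other than the $O_i$. Along $O_i$, it is smoothly equivalent to a union of two normal surfaces meeting transversally at a point.
\item[(KP2)] Every regular function on the union of the orbits of codimension at most two extends to $Z$.
\end{itemize}
Consequently the module $Q=\tilde A/A$ has length one at the generic point of each $O_i$. Moreover, the support of any nonzero $G$-stable submodule of $Q$ contains some $O_i$.

We assume that $Z$ is not normal, that is, that a critical index exists. Put
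$$d_i=\begin{cases}(\lambda_i-\lambda_{i+1})/2-1&\text{if $i$ is critical,}\\ \lfloor(\lambda_i-\lambda_{i+1})/2\rfloor&\text{otherwise,}\end{cases}\qquad\qquad d=\sum_id_i.$$

\subsection{A family of orbit closures}

Let $\mu_j=\lambda_j-2\sum_{i\ge j}d_i$. The parts of $\mu$ have the same parities as those of $\lambda$, and equal parts remain equal. So $\mu$ is the type of a nilpotent orbit $O_\mu$ of a group $G_\mu$ of the same kind as $G$. It has the same critical indices as $\lambda$.

Let $P$ be a parabolic subgroup of $G$ with Levi factor $L=\prod_i\operatorname{GL}(i)^{d_i}\times G_\mu$, and let $\uu$ be the nilradical of its Lie algebra. The center $\z$ of $\operatorname{Lie}L$ has dimension $d$. By the rule for induction of orbits \cite[\S7.3]{CM}, in which no collapse occurs here, $O_\mu$ induces $O$ and $O_{\mu^{(i)}}$ induces $O_i$.

The map $G\times_P(\overline{O_\mu}+\uu)\to Z$ is birational. Indeed, it is a restriction of the analogous map for $\operatorname{GL}(V)$, the stabilizer of the same flag, and the general linear orbit of type $\mu$. That orbit also induces the type $\lambda$. The analogous map is bijective over the induced orbit, because centralizers in $\operatorname{GL}(V)$ are connected.

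\begin{prop}\label{prop:lower}
Let $s\in\z$ have centralizer $L$, and let $x\in s+O_\mu$. Then $h_x=h_e$. In particular $\dim\HH_e\ge d$.
\end{prop}

\begin{proof}
Let $Y$ be the normalization of $G\times_P(\C s+\overline{O_\mu}+\uu)$, and let $\tau$ be the coordinate on $\C s$. The algebra $\Gamma=\C[Y]$ is graded by the homotheties, is finite over $\C[\tau]\otimes\C[\g]$, and has no $\tau$-torsion. Invariant polynomials on $\g$ restrict to polynomials in $\tau$. So the multiplicity spaces of $\Gamma$ are free $\C[\tau]$-modules of finite rank.

The fiber of $Y$ over $\tau=0$ is reduced and birational to $Z$. Hence $A\subseteq\Gamma/\tau\Gamma\subseteq\tilde A$. Over $\tau\ne0$, the variety $Y$ is the product of $\mathbb G_m$ with the normalization of $\overline{G\cdot x}=G\times_L(s+\overline{O_\mu})$. Let $\Qcal$ be the cokernel of $\C[\tau]\otimes\C[\g]\to\Gamma$. We obtain exact sequences
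$$0\to A\to\Gamma/\tau\Gamma\to\Qcal/\tau\Qcal\to0,$$
$$0\to\C[\overline{G\cdot x}]\to\Gamma/(\tau-1)\Gamma\to\Qcal/(\tau-1)\Qcal\to0,$$
and an inclusion $\Qcal/\tau\Qcal\subseteq Q$. It suffices to prove that the $\tau$-torsion submodule $\Tcal$ of $\Qcal$ is zero, for then the two sequences give $h_x=h_e$.

Put $\Qcal'=\Qcal/\Tcal$, and let $i$ be critical. The support of $\Qcal'$ is a closed $G$-stable cone in $\C\times\g$. It contains $\{1\}\times(s+O_{\mu^{(i)}})$, since $\overline{O_\mu}$ is not normal along $O_{\mu^{(i)}}$. Using the unipotent radical of $P$ and the homotheties, we see that it contains $\{\tau\}\times(\tau s+O_{\mu^{(i)}}+\uu)$ for $\tau\neq0$, hence also for $\tau=0$. So $O_i$ lies in the support of $\Qcal'/\tau\Qcal'$. The sequence
$$0\to\Tcal/\tau\Tcal\to\Qcal/\tau\Qcal\to\Qcal'/\tau\Qcal'\to0$$
is exact, and its middle term has length at most one at the generic point of $O_i$. Thus $\Tcal/\tau\Tcal$ is a submodule of $Q$ whose support contains no $O_i$. It is zero, and so is $\Tcal$.

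Finally, $\gamma(\HH_e)$ contains $\pi(s)$ for general $s\in\z$, so it has dimension at least $d$.
\end{proof}

\subsection{Tangent space}

Write $V=\bigoplus_jJ_j\otimes M_j$, where $J_j$ is the simple $\sll(2)$-module of dimension $j$, and $J_0=0$. The centralizer $C$ of the triple in $\hat G$ is the product of the isometry groups of the $M_j$. The space $M_j$ is symplectic when $j$ is paired. The group $\hat G_e$ acts on $T_e$ through $\hat G_e/G_e$. So $T_e=T^+\oplus T^-$, where $T^+$ is invariant and $T^-$ transforms by the determinant. In the alternating case we set $T^-=0$.

For a critical index $i$, with $m$ and $k$ as above, choose symplectic planes $M'\subseteq M_{m+2k}$ and $M''\subseteq M_m$ (the latter only if $m>0$). Put
$$V'=(J_{m+2k}\otimes M')\oplus(J_m\otimes M''),\qquad V''=V'^\perp,\qquad e=e'\oplus e''.$$
Let $\hat G'$ be the isometry group of $V'$. The closure of $\hat G'\cdot e'$ contains an element $y_0$ of type $(m+2k-1,m+2k-1,m+1,m+1)$. We have
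\begin{equation}\label{eq:rank}
\rk y_0^j=\rk e'^j\qquad\text{for } j\le m\text{ and for } j\ge m+2k.
\end{equation}
As $m+1$ is not paired, $y_0$ has a nondegenerate Jordan block of size $m+1$. Let $g_0\in\hat G'$ be $-1$ on this block and $1$ on its orthogonal. It fixes $y_0$.

The first half of the next proof recovers the bound $\sum\lfloor(\lambda_i-\lambda_{i+1})/2\rfloor$ given by the work of Premet and Topley \cite{PT}. The second half finds one more equation for each critical index.

\begin{lem}\label{lem:plus}
We have $\dim T^+\le d$.
\end{lem}

\begin{proof}
Let $\delta\in T^+\subseteq\g_f$. It commutes with $C$, so $\delta=\bigoplus\delta_j\otimes1$. Put $a_{j,r}=\tr(\delta_je^r\,|\,J_j)$, and $a_{0,r}=0$. Taking adjoints shows that $a_{j,r}=0$ for $r$ even. If all the $a_{j,r}$ vanish, then $\delta$ is orthogonal to $\g_e$, hence zero. Over $\C[\ep]$, with $\ep^2=0$, the characteristic polynomial of $e+\ep\delta_j$ on $J_j$ is
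$$q_j(t)=t^j\Big(1-\ep\sum_ra_{j,r}t^{-1-r}\Big).$$

Let $j>j'$ be parts of $\lambda$, and let $r\ge j-j'$. We claim that $a_{j,r}=a_{j',r}$. This is clear if $j'=0$. Otherwise, choose Jordan blocks $J_j\otimes v$ and $J_{j'}\otimes v'$. There are maps $\xi$ from the first to the second and $\eta$ from the second to the first, commuting with $e$, whose two composites are $e^r$. Extend them by zero on the other blocks. The linear form $\tr(\delta\,\cdot)$ on $\g_e$ is invariant. So, denoting adjoints by $*$,
$$0=\tr\big(\delta[\xi-\xi^*,\eta-\eta^*]\big)=2\tr(\delta[\xi,\eta])=2(a_{j',r}-a_{j,r}).$$
This proves the claim. Hence $p_i=q_{\lambda_i}/q_{\lambda_{i+1}}$ is a polynomial, and $\delta$ is determined by the numbers
$$b_{i,r}=a_{\lambda_i,r}-a_{\lambda_{i+1},r},\qquad r\text{ odd},\quad r<\lambda_i-\lambda_{i+1}.$$
It remains to show that $b:=b_{i,2k-1}$ vanishes when $i$ is critical. Note that $p_i(0)=-\ep b$.

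For $y\in\g[\ep]$, the bilinear form $\omega_y=\langle y\,q_m(y)\,\cdot\,,\cdot\rangle$ is alternating, because $q_m$ has the parity of $m$. Let $2r=\rk e^{m+1}$, and write $\omega_y^{\wedge(r+1)}=\Phi(y)+\ep\Phi_1(y)$. Here $\Phi$ and $\Phi_1$ are $\hat G$-equivariant polynomial maps from $\g$ to $\bigwedge^{2r+2}V^*$, and $\Phi$ vanishes on $Z$. By \eqref{eq:T}, the equivariant map $\Psi=\varphi_\delta(\Phi)+\Phi_1$ extends from $O$ to $Z$. By construction
$$\omega_{e+\ep\delta}^{\wedge(r+1)}=\ep\Psi(e).$$

The spaces $V'$ and $V''$ are stable under $\delta$, so $\omega_{e+\ep\delta}=\omega'+\omega''$. Modulo $\ep$, the form $\omega'$ has rank $4k-2$, and $\omega''$ has rank $2r''$ with $r''=r+1-2k$. Write $\omega'^{\wedge2k}=\ep\psi$. The component of $\Psi(e)$ in $\bigwedge^{4k}V'^*\otimes\bigwedge^{2r''}V''^*$ is the tensor product of $\psi$ with a nonzero vector. Restricting $\Psi$ to the points $g\cdot e'\oplus e''$, we see that $g\cdot e'\mapsto g\cdot\psi$ extends to an equivariant morphism $y\mapsto\psi(y)$ on the closure of $\hat G'\cdot e'$.

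Let us compute $\psi$. Let $W$ be the quotient of $V'[\ep]$ by the kernel of $q_m(e+\ep\delta)$. It is free of rank $4k$, and carries the nondegenerate symmetric form $\langle q_m(e+\ep\delta)\,\cdot\,,\cdot\rangle$. Splitting $M'$ and $M''$ into lines, we write $W$ as a sum of two isotropic submodules. Each of them is isomorphic to $\C[\ep][t]/(p_i)$, with $t$ acting as $e+\ep\delta$. The form $\omega'$ comes from $W$, and in dual bases of these submodules its Pfaffian is $\pm p_i(0)$. Put $\beta_y=\langle y^m\,\cdot\,,\cdot\rangle\in V'^*\otimes V'^*$. We conclude that
$$\psi(y)\otimes\psi(y)=\big((2k)!\,b\big)^2\ \textstyle\bigwedge^{4k}\beta_y$$
for $y=e'$. By equivariance and continuity, this also holds for $y=y_0$.

By \eqref{eq:rank}, $\beta_{y_0}$ has rank $4k$. If $b\ne0$, then $\psi(y_0)$ is therefore a nonzero volume form on $V'/\ker y_0^m$. But $g_0$ fixes $\psi(y_0)$, and acts on this space as a reflection. Hence $b=0$.
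\end{proof}

\begin{lem}\label{lem:minus}
We have $T^-=0$.
\end{lem}

\begin{proof}
Suppose that the form is symmetric and that $0\neq\delta\in T^-$. Decompose the $\sll(2)$-module $V$ as the orthogonal sum of $V_{\rm ev}$, the sum of the blocks of even size, and of blocks $K_1,\dots,K_l$ of odd size, with $l\ge1$. The element $\delta\in\bigwedge^2V$ is odd under the change of sign on each $K_a$, and even under that on $V_{\rm ev}$. This forces $l=2$ and $\delta\in K_1\otimes K_2$.

As $\delta$ is not orthogonal to $\g_e$, we may assume that $\tr(\delta\xi)\ne0$ for some $\xi:K_2\to K_1$ commuting with $e$, extended by zero. Let $j=\dim K_1$, and let $u$ be a cyclic vector of $K_1$. Let $w(v)$ be the coefficient of $e^{j-1}u$ in $\xi(v)$. Then $w\circ e^j=0$, and $\xi(v)=\sum_{a<j}w(e^av)\,e^{j-1-a}u$. Thus
$$w\Big(\sum_{a<j}e^a\delta e^{j-1-a}u\Big)=\tr(\delta\xi)\ne0.$$
So the derivative of $y^j$ at $e$ in the direction $\delta$ maps $u\in\ker e^j$ outside the image of $e^j$.

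Fix a critical index. Then $V'\subseteq V_{\rm ev}$, and $\delta$ vanishes on $V'$. Put $r'=\rk e'^j$ and $r''=\rk e''^j$. By the above, the derivative $D$ of $\bigwedge^{r''+1}(y^j)$ at $e''$ in the direction $\delta$ is nonzero. The map $\Theta(y)=\bigwedge^{r'+r''+1}(y^j)$ vanishes on $Z$. For $g\in\hat G'$ and $y=g\cdot e'$, we have
$$\varphi_\delta(\Theta)(y\oplus e'')=\det(g)\ \textstyle\bigwedge^{r'}(y^j)\otimes D.$$
Since $\det g_0=-1$, the point $y_0$ is a limit of such points $y$ for both values of $\det(g)$. Since $j$ is a part of $\lambda$, \eqref{eq:rank} gives $\bigwedge^{r'}(y_0^j)\ne0$. So $\varphi_\delta(\Theta)$ has two different limits at $y_0\oplus e''$. This contradicts \eqref{eq:T}.
\end{proof}

\subsection{Conclusion}

\begin{teo}\label{teo:class}
For every nilpotent element $e$ of a classical Lie algebra, $\HH_e$ is an affine space. If $Z$ is not normal, its dimension is $d$.

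More generally, $\HH_e$ is an affine space as soon as the components of $e$ in the exceptional simple factors of $\g$ have normal orbit closures.
\end{teo}

\begin{proof}
In the non-normal orthogonal and symplectic cases, Proposition~\ref{prop:lower} and Lemmas~\ref{lem:plus} and~\ref{lem:minus} give $\dim T_e\le d\le\dim\HH_e$. Everything now follows from Corollary~\ref{cor:crit} and Theorem~\ref{teo:normal}.
\end{proof}

\begin{rem}
For the Richardson orbit $(3,2,2)$ in $\mathfrak{so}(7)$, the scheme $\HH_e$ is a reduced point, although the sheet contains infinitely many orbits. So Proposition~1.3 of the preprint version of \cite{JR}, by which $h_x$ is constant on sheets, does not hold in all types.
\end{rem}

\section{Case of $E_6$}\label{sec:E6}

Let $G$ be adjoint of type $E_6$, and let $e$ be of type $A_2+A_1$. We use the standard decomposition
$$\g=\sll(U_1)\oplus\sll(U_2)\oplus\sll(U_3)\oplus(U_1\otimes U_2\otimes U_3)\oplus(U_1\otimes U_2\otimes U_3)^*,$$
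where $\dim U_a=3$. Take $e=e_1+e_2$, with $e_1$ regular in $\sll(U_1)$ and $e_2=E_{12}\in\sll(U_2)$, and take the sum of the corresponding triples. Put $\delta=\operatorname{diag}(1,1,-2)\in\sll(U_2)$.

The following data are in the tables of \cite[Chapter 13]{Ca}. The centralizer $C$ of the triple is connected, of type $A_2+T_1$, so its Lie algebra is $\sll(U_3)\oplus\C\delta$. The orbit $A_2$ has dimension $42$. The orbit $A_2+2A_1$ has weight $1$ on the simple roots $\alpha_3,\alpha_5$ (Bourbaki numbering) and $0$ elsewhere, and its boundary is $Z$. The closure $Z'$ of the orbit $A_2+2A_1$ is normal by \cite{S1}.

\subsection{Tangent space}

The linear form that $\delta$ defines on $\g_e$ is $C$-invariant and vanishes on the Lie algebra of the unipotent radical of $G_e$. So $\delta$ is a nonzero element of $(\g/[\g,e])^{G_e}$. The variety $Z$ is branched along the orbit $A_2$ (see \cite{FJLS}). We show that $\delta$ preserves the gluing of the branches to first order.

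\begin{prop}\label{prop:E6tan}
The vector $\delta$ lies in $T_e$.
\end{prop}

\begin{proof}
\emph{A model for $Z$.} Grade $\g$ by the sum of the coefficients of $\alpha_3$ and $\alpha_5$, and let $P$ be the parabolic subgroup with Lie algebra $\g_{\ge0}$. Then $Y=G\times_P\g_{\ge2}\to Z'$ is the Jacobson--Morozov resolution. Put
$$\beta_1=\alpha_3+\alpha_4+\alpha_5,\qquad\beta_2=\beta_1+\alpha_2,\qquad\beta_3=\beta_2+\alpha_4.$$
The roots of degree two are the $\beta_a+\nu$ with $\nu\in\{0,\alpha_1,\alpha_6,\alpha_1+\alpha_6\}$. So the degree two part is the module $(\C^2\otimes\C^2)\otimes\C^3$ of $\operatorname{SL}(2)^2\times\operatorname{SL}(3)$. We view its elements as triples $(v_1,v_2,v_3)$ of vectors in the quadratic space $\C^2\otimes\C^2$. Their Gram determinant $\Delta$ is a semi-invariant of $P$, with character
$$\chi=2(\beta_1+\beta_2+\beta_3)+3(\alpha_1+\alpha_6)=\varpi_3+\varpi_5.$$
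Let $D\subset Y$ be the divisor defined by $\Delta$. It is smooth where the $v_a$ are independent, and the locus where they are dependent is irreducible of codimension one in $D$. So $D$ is reduced and Cohen--Macaulay.

Since $\chi$ is dominant and regular for $P$, the sheaf $\Ocal_Y(-D)$ is the pullback of an ample line bundle on $G/P$. The sum of the twelve roots of degree one is
$$3\alpha_1+4\alpha_2+6\alpha_3+8\alpha_4+6\alpha_5+3\alpha_6=\chi,$$
so $\omega_Y\simeq\Ocal_Y(D)$. Thus $\Ocal_Y(-D)$ is the tensor product of $\omega_Y$ with a bundle that is ample over $Z'$. The relative Kodaira vanishing theorem gives $H^1(Y,\Ocal_Y(-D))=0$. As $Z'$ is normal, $\C[Z']\to\C[D]$ is onto.

The image of $D$ lies in the boundary $Z$ of $Z'$. Consider the roots
$$\theta_1=\beta_1+\alpha_1,\qquad\theta_2=\beta_2+\alpha_6,\qquad\theta_3=\beta_3+\alpha_1+\alpha_6.$$
The first two form a basis of a subsystem $A_2$, and the third is orthogonal to them. After conjugation, we may assume that $e_1=e_{\theta_1}+e_{\theta_2}$ and $e_2=e_{\theta_3}$. Then $\Delta(e)=0$, so $D$ maps onto $Z$, and
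\begin{equation}\label{eq:AD}
A=\C[D].
\end{equation}

\emph{A criterion for lying in $A$.} Let $\tilde D$ be the variety of points of $D$ together with an isotropic line orthogonal to the $v_a$. Let $\ell$ be the line of weight $\alpha_1+\alpha_6$, and $P_1$ its stabilizer in $P$. Then $\tilde D=G\times_{P_1}V_1$, where $V_1\subset\g_{\ge2}$ is defined by $v_1,v_2,v_3\in\ell^\perp$. So $\tilde D$ is smooth and irreducible, and its map onto $Z$ factors through $X=\Spec\tilde A$. Let $R\subset\tilde D$ be the irreducible divisor where the three vectors $v_a\in\ell^\perp$ are dependent.

The map $\tilde D\to D$ is an isomorphism where the $v_a$ are independent. At a general dependent triple, $v_1$ and $v_2$ span a nondegenerate plane. There $\Delta$ is a unit times the square length of the projection of $v_3$ on the orthogonal plane. So $D$ has, \'etale locally, the equation $z_1z_2=0$, and $\tilde D$ is its normalization. It follows that a function on $\tilde D$ vanishing on $R$ descends to $D$ outside codimension two, hence everywhere. By \eqref{eq:AD}, \emph{every element of $\tilde A$ that vanishes on the image of $R$ lies in $A$}.

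A dependent triple is conjugate under $\operatorname{SL}(3)$ to one with $v_1=0$. All roots of degree at least two, except the $\beta_1+\nu$, involve $\alpha_2$. So the image of $R$ in $\g$ lies in the $G$-saturation of the nilradical of the maximal parabolic subalgebra attached to $\alpha_2$. That nilradical has dimension $21$, so the image has dimension at most $42$. The point $[1,e_1]$ of $\tilde D$ lies in $R$; let $\xi$ be its image in $X$. Since $\dim G\cdot e_1=42$, the orbit $G\cdot\xi$ is dense in the image of $R$.

\emph{End of the proof.} The space $\varphi_\delta(I)$ is $G$-stable. So it is enough to check that $\varphi_\delta(F)(\xi)=0$ for all $F\in I$. The line $e_1+\C e_2$ lies in $V_1$, and the coroot of $\theta_3$ fixes $e_1$ and $\delta$. Hence
$$\varphi_\delta(F)(\xi)=\lim_{c\to0}dF_{e_1+ce_2}(\delta)=dF_{e_1}(\delta).$$
Now $F$ vanishes on $e_1+O_{\min}$, where $O_{\min}$ is the minimal orbit of $\sll(U_2)$. This orbit is a cone spanning $\sll(U_2)$. Therefore $dF_{e_1}$ vanishes on $\sll(U_2)$, and in particular on $\delta$.
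\end{proof}

\subsection{Conclusion}

\begin{teo}\label{teo:E6}
For $e$ of type $A_2+A_1$ in $E_6$, we have $\HH_e\simeq\Spec\C[t]/(t^2)$.
\end{teo}

\begin{proof}
By Proposition~\ref{prop:E6tan}, it suffices to show that $B=\C[\HH_e]$ is generated by an element of square zero. View $\sigma$ as an element of $\g\otimes B$; its coordinates generate $B$. It is fixed by $C$, because $C$ preserves $S$ and the universal family. Hence $\sigma=a+b$, where $a$ is a $B$-point of the slice at $e_1$ in $\sll(U_1)$, and
$$b=\begin{pmatrix}t&1&0\\u&t&0\\0&0&-2t\end{pmatrix}\in\sll(U_2)\otimes B.$$
The endomorphism $a$ is cyclic, and is determined by its characteristic polynomial $\chi_a$. So $B$ is generated by $t$, $u$ and the coefficients of $\chi_a$. We may check relations in the local ring $B'$ at $Z$, which contains $B$.

The universal family is smooth over $\HH_e$ at $(Z,e)$. Its relative tangent space along $\sigma$ is a direct summand of $\g\otimes B'$. It contains the image of $\ad\sigma$, and equals it by Nakayama's lemma. So the cokernel of $\ad\sigma$ is free, and so is its cokernel on each summand of a $\sigma$-stable decomposition of $\g\otimes B'$.

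On the span of $E_{13}$ and $E_{23}$ in $\sll(U_2)$, this cokernel is $B'/(9t^2-u)$. Therefore $u=9t^2$, and
$$(b-4t)(b+2t)=0,\qquad\tr b^2=24t^2.$$
The cokernel of $a\otimes1+1\otimes b$ on $U_1\otimes U_2$ is also free. As $a$ is cyclic, it is the cokernel of $\chi_a(-b)$ on $U_2$. This last matrix vanishes at the closed point, so it is zero. Reduce the relation $\chi_a(-b)=0$ by the quadratic equation of $b$. Since $1$ and $b$ are independent and $\tr a=0$, the coefficients of $\chi_a$ are polynomials in $t$. Thus $t$ generates $B$.

By Kostant \cite{Ko}, the equivariant maps $\g\to\g$ are generated over the invariants by the gradients of the basic invariants. These gradients have degrees $1,4,5,7,8,11$. An equivariant map of degree $r$ sends $e$ to a vector of $\mathsf h$-weight $2r$, and the largest weight in $\g$ is $4$. So every equivariant map $Z\to\g$ is a multiple of the inclusion. By Nakayama's lemma, the same holds on the universal family. Hence $\nabla F(\sigma)\in B'\sigma$ for every invariant $F$.

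Let $F(y)$ be the trace of $y^5$ in the $27$-dimensional module, whose restriction to the three factors is $(U_1\otimes U_2^*)\oplus(U_2\otimes U_3^*)\oplus(U_3\otimes U_1^*)$. On $\sll(U_1)\oplus\sll(U_2)$ we find
$$F(a+b)=10\,(\tr a^3\,\tr b^2-\tr a^2\,\tr b^3).$$
Up to a nonzero constant, the component of $\nabla F(\sigma)$ in $\sll(U_1)$ is thus
$$3\tr(b^2)\big(a^2-\tfrac13\tr a^2\big)-2\tr(b^3)\,a.$$
It must be a multiple of $a$. Since $1,a,a^2$ are independent over $B'$, we get $\tr b^2=0$, that is, $t^2=0$.
\end{proof}

\section{Case of non-nilpotent elements}\label{sec:gen}

Let $x=s+n$ be the Jordan decomposition of an element of $\g$. Let $M=G_s$, and write $\m=\z(\m)\oplus\m'$ with $\m'$ semisimple. We denote by $\HH'_n$ the invariant Hilbert scheme attached to $n$ in $\m'$.

\subsection{Local structure}

\begin{prop}\label{prop:local}
The completion of $\HH_x$ at $\overline{G\cdot x}$ is isomorphic to the completion of $\z(\m)\times\HH'_n$ at $(s,\overline{M\cdot n})$.
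\end{prop}

\begin{proof}
Let $\N'$ be the nilpotent cone of $\m'$. By Luna's slice theorem \cite{Lu}, the map $G\times_M\m\to\g$ identifies $G\times_M(s+\N')$ with $\pi^{-1}(\pi(s))$, together with their infinitesimal neighborhoods. An invariant deformation of $\overline{G\cdot x}$ over a local Artin algebra $R$ lies in one of these neighborhoods. It is therefore $G\times_MY$ for a unique $M$-invariant deformation $Y$ of $s+\overline{M\cdot n}$ in $\m$, and conversely. Since $\C[Y]^M=R$, the coordinates of $\z(\m)$ restrict on $Y$ to elements of $R$. So $Y$ is the product of an $R$-point of $\z(\m)$ with an invariant deformation of $\overline{M\cdot n}$ in $\m'$.
\end{proof}

Theorems~\ref{teo:class} and~\ref{teo:E6} now give:

\begin{cor}
If $\g$ is classical, then $\HH_x$ is smooth at $\overline{G\cdot x}$ for every $x\in\g$. In each of the types $E_6$, $E_7$, $E_8$, some $\HH_x$ is non-reduced at $\overline{G\cdot x}$.
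\end{cor}

\subsection{Projective curves}

We use the gradients of the invariants once more. Richardson \cite{Ri} used them in a related way to detect non-normal orbit closures.

\begin{teo}\label{teo:curve}
If $\g$ is of type $D_n$ ($n\ge4$), $E_6$, $E_7$, $E_8$ or $F_4$, there is a semisimple element $x$ such that $\HH_x$ contains a projective curve.
\end{teo}

\begin{proof}
As $\gamma$ is projective, it suffices to find an infinite fiber.

Let $L$ be a Levi subgroup whose Lie algebra has a center $\z$ of dimension two. Let $\z^\circ$ be the set of elements of $\z$ with centralizer $L$. For $y\in\z^\circ$, the orbit $G\cdot y\simeq G/L$ is closed, so all these orbits are points of the same scheme $\HH$. The equivariant maps from the universal family to $\g$ form a vector bundle on $\HH$, with fiber $\g^L=\z$ at $G\cdot y$. It has rank two, and is generated by the gradients of a system of basic invariants. This defines a morphism from $\HH$ to a Grassmannian. The Pl\"ucker coordinates of the image of $G\cdot y$ are the Jacobians at $y$ of the pairs of basic invariants restricted to $\z$. Since $\gamma$ is proper, $\gamma^{-1}(0)$ is infinite as soon as these images have infinitely many limits when $y\to0$.

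In type $D_4$, take $\z=\{(a,a,a,b)\}$. The basic invariants are the power sums $f_2,f_4,f_6$ of the coordinates, and their product $\operatorname{Pf}$. We have
$$J(f_2,f_4)=24ab(b^2-a^2),\qquad J(f_2,\operatorname{Pf})=-6a^2(b^2-a^2),$$
and the other Jacobians have higher degree. The limit along a general line is $[4b:-a:0:\dots:0]$, which depends on the line.

In type $F_4$, take $\z=\{(a,b,0,0)\}$, and put $u=a^2+b^2$, $v=a^2b^2$. The invariants $f_k=\sum_{i<j}\big((x_i+x_j)^k+(x_i-x_j)^k\big)$ restrict to
$$f_2=6u,\qquad f_6=6u^3+12uv,\qquad f_8=6u^4+32u^2v+40v^2.$$
These formulas show that they can be completed to a basic system by an invariant of degree $12$. In the coordinates $(u,v)$ we have
$$J(f_2,f_6)=72u,\qquad J(f_2,f_8)=192u^2+480v,$$
and the other Jacobians lie in $(u,v)^2$ for degree reasons. The limit along $v=cu$ is $[3:20c:0:\dots:0]$, which depends on $c$.

In the remaining types, choose a semisimple element $s$ such that $\m'$ has type $D_4$. By the first case, there are a Levi subgroup $L$ of $M$ and infinitely many $M$-stable subschemes $Y\subseteq\N'$ with $\C[Y]\simeq\C[M/L]$ as $M$-modules. The schemes $G\times_M(s+Y)$ are distinct closed subschemes of $\pi^{-1}(\pi(s))$, and their coordinate rings are isomorphic to $\C[G/L]$ as $G$-modules. They give an infinite fiber in $\HH_x$, for any semisimple $x$ with centralizer $L$.
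\end{proof}

\begin{cor}
A simply laced simple Lie algebra has the property that every $\HH_x$ is an affine space if and only if it is of type $A$.
\end{cor}

\end{document}
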